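# From the spectral action of fuzzy geometries to its large-$N$ limit: all couplings in dimension two and a discontinuous transition from dimension four on

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez-Sánchez expressed the spectral action of an even-dimensional fuzzy geometry as a bi-tracial multimatrix model. He evaluated it up to degree six in dimension two and up to degree four in dimension four, and asked about its large-$N$ limit. We evaluate it in every even dimension, signature and degree, and prove the self-adjointness property that he anticipated. We then rewrite the quartic action in terms of one complex matrix, which gives two results beyond the convex regime. In all three two-dimensional signatures the free energy converges at every coupling, and we give a variational formula for the limit. In every signature of even dimension $d\ge4$, including the Riemannian and Lorentzian eight-matrix models, there is a discontinuous phase transition: an order parameter jumps and two phases coexist. The jump survives small perturbations of any degree.

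## 1. Introduction

An explicit action does not by itself tell us what a model predicts. Random noncommutative geometry is a case in point. Barrett [Bar] parametrized the Dirac operators of fuzzy geometries by finitely many $N\times N$ matrices, and Barrett and Glaser [BG] proposed to integrate $e^{-\operatorname{Tr}f(D)}$ over them. Pérez-Sánchez [PS] used chord diagrams to expand $\operatorname{Tr}f(D)$ into single and double traces. In dimension four the quartic term already fills pages, and the large-$N$ limit was left as a question [PS, Sec. 6].

The one-matrix signatures $(1,0)$ and $(0,1)$ have since been analysed in detail [KP1, DG, Buk]. For several matrices, the general convergence results assume convexity or small coupling [GM, JNP]. The two-dimensional quartic models have been studied in that regime [KP2], and otherwise by simulation and bootstrap [Gla, DA, HKP]. Glaser [Gla] observed a transition in signature $(1,3)$. Her data did not determine its order, and she expected it to be of higher order.

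This paper improves the computation of [PS] and uses it where the action is not convex. After fixing conventions in Section 2, we obtain the following.

* Section 3 gives the spectral action in all even dimensions and degrees (Proposition 3.1). This step is elementary. It also reduces the quartic action to a short formula in one complex matrix (Proposition 3.2).
* Section 4 determines the limiting free energy for $d=2$ at every coupling, with no assumption of unbroken symmetry (**Theorem 4.3**).
* Section 5 proves that for every even $d\ge4$ and every signature, the moments of order at most two jump as the coupling is lowered (**Theorem 5.5**).

Section 6 states what remains open.

## 2. Fuzzy geometries and their ensembles

Throughout, $d=p+q\geq2$ is even, $n=2^{d/2-1}$ and $\mathcal N=nN$. We write $\tau$ for the normalized trace of any matrix algebra, $\|Y\|_r=\tau(|Y|^r)^{1/r}$, and $\|Y\|$ for the operator norm. Constants $c,C>0$ do not depend on $N$.

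The spinor space is $V=V^+\oplus V^-\cong\mathbb C^n\oplus\mathbb C^n$. The gamma matrices are unitary, anticommute and exchange $V^\pm$. They satisfy $(\gamma^\mu)^2=e_\mu=\pm1$, with $p$ plus signs. An antiunitary $\mathsf C$ commutes with all of them, and it either preserves or exchanges $V^\pm$.

For $I\subset\{1,\dots,d\}$ of odd cardinality, let $\Gamma^I$ be the ordered product of the $\gamma^\mu$, $\mu\in I$, and write $(\Gamma^I)^*=e_I\Gamma^I$. These products are a basis of the operators exchanging $V^\pm$. By [Bar], the Dirac operators on $V\otimes\mathbb C^N\otimes\mathbb C^N$ are
$$D=\sum_I\Gamma^I\otimes(K_I\otimes1+1\otimes\overline{K_I}),\qquad K_I^*=e_IK_I. \tag{2.1}$$
The anti-Hermitian $K_I$ are taken traceless, which makes the parametrization injective.

Odd powers of $D$ have trace zero. Up to a constant and a rescaling of $D$, every confining quartic action therefore comes from
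$$f_g(x)=\tfrac n8\,(x^4+2gx^2),\qquad g\in\mathbb R.$$
The action $\operatorname{Tr}(D^4+g_{\rm BG}D^2)$ of [BG] corresponds to $g_{\rm BG}=g\sqrt{n/2}$. Let $dD$ be Lebesgue measure for the metric $\operatorname{Tr}D^2$. Put $Z_g(E)=\int_Ee^{-\operatorname{Tr}f_g(D)}dD$, let $Z_g$ be the total mass, and let $\mathbb P_g=Z_g(\cdot)/Z_g$.

## 3. Computing the spectral action

### 3.1. $\operatorname{Tr}D^m$ in any even dimension and signature

For a word $\mathbf u=(I_1,\dots,I_k)$ put
$$K_{\mathbf u}=K_{I_1}\cdots K_{I_k},\qquad \Phi^\pm_{\mathbf u}=\tfrac12(K_{\mathbf u}\pm K_{\mathbf u}^*),$$
with $K_\emptyset=1$. Concatenate the increasing lists $I_1,\dots,I_k$. If each index $\mu$ occurs an even number $2k_\mu$ of times, set $\langle\mathbf u\rangle=(-1)^{\rm inv}\prod_\mu e_\mu^{k_\mu}$, where inv counts strict inversions. Otherwise set $\langle\mathbf u\rangle=0$.

Given also $\mathbf v=(J_1,\dots,J_l)$, define the integer $c(\mathbf u,\mathbf v)=\langle\mathbf{uv}\rangle\,b_{kl}$ by
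$$b_{i0}=b_{0j}=1,\qquad b_{ij}=b_{i,j-1}+b_{i-1,j}\prod_{r\le j}(-1)^{1+|I_i\cap J_r|}.$$

**Proposition 3.1.** *For every even $d$, every signature and every $m\geq1$,*
$$\frac{\operatorname{Tr}D^m}{\dim V}=\sum_{|\mathbf u|+|\mathbf v|=m}c(\mathbf u,\mathbf v)\Big(\operatorname{Tr}\Phi^+_{\mathbf u}\operatorname{Tr}\Phi^+_{\mathbf v}-\operatorname{Tr}\Phi^-_{\mathbf u}\operatorname{Tr}\Phi^-_{\mathbf v}\Big).$$
*The single-trace part is $N$ times the trace of the self-adjoint polynomial $2\sum_{|\mathbf u|=m}\langle\mathbf u\rangle\Phi_{\mathbf u}^+$. In each double trace, the two polynomials are both self-adjoint or both anti-self-adjoint.*

*Proof.* Sorting the gamma matrices gives $\tau(\Gamma^{I_1}\cdots\Gamma^{I_k})=\langle\mathbf u\rangle$. Expand $D^m$ using (2.1). The coefficient of $K_{\mathbf u}\otimes\overline{K_{\mathbf v}}$ is the sum of the products of $\Gamma$'s over all shuffles of $\mathbf u$ and $\mathbf v$.

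Now $\Gamma^I\Gamma^J=(-1)^{1+|I\cap J|}\Gamma^J\Gamma^I$. Splitting the shuffles according to their last letter shows that their sum is $b_{kl}\Gamma^{I_1}\cdots\Gamma^{I_k}\Gamma^{J_1}\cdots\Gamma^{J_l}$. The left side thus equals $\sum c(\mathbf u,\mathbf v)\operatorname{Tr}K_{\mathbf u}\operatorname{Tr}K^*_{\mathbf v}$. Shuffling is commutative, so $c$ is symmetric and the mixed terms $\operatorname{Tr}\Phi^+\operatorname{Tr}\Phi^-$ cancel. ∎

The adjointness statement was checked in [PS, Sec. 6] for the cases computed there, and anticipated in general.

*Remark.* For $d=4$ the single-trace polynomial contains the cyclic word $K_1K_2K_{234}K_{134}$ with coefficient $\pm8$. This word is absent from the quartic formula in the arXiv text of [PS] that we consulted. We do not use that formula below.

### 3.2. The quartic action in terms of one complex matrix

Define $Y\in M_n\otimes M_N=M_{\mathcal N}$, with $N\times N$ blocks $Y_{ij}$, by
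$$\Theta=\sum_I\Gamma^I\otimes\big(K_I+\tau(K_I)\big)=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.$$
Let $\mathsf E$ be the normalized partial trace over $M_N$. Put $X=YY^*$, $s=\tau(X)$, $\mathsf M=\mathsf E\Theta$, and
$$M=\mathsf EY,\qquad A=A_1\oplus A_2=\mathsf E\Theta^2-s,\qquad W_{ij,kl}=\tau(Y_{ij}Y_{kl}).$$
The blocks $A_1,A_2$ are Hermitian and traceless. Our **order parameter** is
$$\omega=(M,A,W),\qquad|\omega|^2=\tau(MM^*)+\tau(A^2)+\tfrac12\sum|W_{ij,kl}|^2 .$$
It takes values in a Euclidean space independent of $N$, and it is a polynomial in the moments $\tau(K_I)$ and $\tau(K_IK_J)$. The component $M$ records the traces of the Hermitian matrices, which were monitored in [BG].

Let $\mathcal L\subset M_n$ be the real span of the upper right blocks of the Hermitian $\Gamma^I$. Since the $\Gamma^I$ form a basis, $D\mapsto Y$ is a linear bijection onto $\mathcal Y=\{Y:M\in\mathcal L\}$.

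A prime will denote conjugation by $\mathsf C$ on $V$ combined with complex conjugation on $\mathbb C^N$. The upper right block of $\Theta'$ is
$$Y'=\alpha_1\overline Y\alpha_2\quad\text{or}\quad Y'=\alpha_1Y^T\alpha_2, \tag{3.1}$$
according as $\mathsf C$ preserves or exchanges $V^\pm$. Here $\alpha_1,\alpha_2\in U(n)$ are fixed. Let $w_{ij,kl}=W_{ij,kl}-M_{ij}M_{kl}$, and let $w'$ be the same tensor for $Y'$. By (3.1), $w\mapsto w'$ is a fixed real-linear isometry. Hence
$$\mathsf X(w):=\frac1n\operatorname{Re}\sum w_{ij,kl}\,\overline{w'_{kj,il}}\qquad\text{satisfies}\qquad|\mathsf X(w)|\le\frac1n\sum|w_{ij,kl}|^2. \tag{3.2}$$

**Proposition 3.2.** *In every signature of even dimension, $\operatorname{Tr}f_g(D)=\mathcal N^2\mathcal S$ with $\mathcal S=\mathcal S_0+\Psi$, where*
$$\mathcal S_0=\tfrac12\tau(X^2)+gs+s^2,$$
$$\Psi=-\big(\tfrac g2+2s\big)\tau(\mathsf M^2)+\tau(AA')-2\tau(A\mathsf M^2)+\tfrac34\tau(\mathsf M^4)+\tfrac12\mathsf X(w).$$

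*Proof.* Write $D=\mathsf M+a+b$. Here $a$ is $\Theta-\mathsf M$ acting on the first and second tensor factors, and $b$ is $(\Theta-\mathsf M)'$ acting on the first and third. Note that $\mathsf M'=\mathsf M$. A word with exactly one $a$, or exactly one $b$, has trace zero. Therefore
$$\tau(D^2)=2s-\tau(\mathsf M^2),\qquad\tau(D^4)=2\tau(\Theta^4)-\tau(\mathsf M^4)+4\tau(a^2b^2)+2\tau(abab).$$
Taking partial traces gives $\tau(a^2b^2)=\tau\big((s+A-\mathsf M^2)(s+A'-\mathsf M^2)\big)$. Multiplying blocks gives $\tau(\Theta^4)=\tau(X^2)$ and $\tau(abab)=\mathsf X(w)$. Substitute these into $\mathcal S=\frac14\tau(D^4)+\frac g2\tau(D^2)$. ∎

These formulas define $\mathcal S$ and $\omega$ on all of $M_{\mathcal N}$. Let $dY$ denote $(4N)^{\mathcal N^2}$ times the standard Lebesgue measure there.

**Lemma 3.3.** *Let $g$ range over a bounded set.*

1. *For each $L$ there is $T$ such that $Z_g(\|Y\|_4>T)\le e^{-L\mathcal N^2}$.*
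2. *For $E\subset\mathcal Y\cap\{\|Y\|_4\le T\}$ and $0<\epsilon\le1$, let $E^\epsilon=\{Y+b\otimes1:Y\in E,\ b\perp\mathcal L,\ \|b\|\le\epsilon\}$. Then $Z_g(E)$ and $\int_{E^\epsilon}e^{-\mathcal N^2\mathcal S}dY$ agree up to a factor $e^{(C_T\epsilon+o(1))\mathcal N^2}$. Adding $b\otimes1$ moves $\omega$ by at most $C_T\epsilon$.*

*Proof.* The matrix $\Theta$ is a normalized partial trace of $D$, so $\|Y\|_4^4\le\tau(D^4)$. Thus $\mathcal S\ge\frac18\|Y\|_4^4+\tau(D^2)-C$, and a Gaussian integral gives (1).

On matrices with $M=0$ we have $\operatorname{Tr}D^2=4N\operatorname{Tr}YY^*$. Hence $dY=N^{O(1)}dD\,db$. Both $\mathcal S$ and $\omega$ are Lipschitz on $\|\cdot\|_4$-balls by Hölder's inequality, which gives (2). ∎

We use this with $N\to\infty$ followed by $\epsilon\to0$. Upper bounds may then be computed in $M_{\mathcal N}$. Lower bounds may be computed on bounded sets on which $\operatorname{dist}(M,\mathcal L)\to0$.

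## 4. Two-dimensional geometries at arbitrary coupling

For $d=2$ we have $n=1$, $A=0$, $M=\tau(Y)$ and $W=\tau(Y^2)$. Choosing off-diagonal Pauli matrices gives:

| $(p,q)$ | $Y'$ | $\mathcal L$ | $\mathsf X(w)$ |
|---|---|---|---|
| $(2,0)$ | $Y^T$ | $\mathbb C$ | $\lvert w\rvert^2$ |
| $(1,1)$ | $\overline Y$ | $\mathbb R$ | $\operatorname{Re}w^2$ |
| $(0,2)$ | $-Y^T$ | $\{0\}$ | $\lvert w\rvert^2$ |

So the action depends only on the eigenvalues $z_j$ of $Y$ and the eigenvalues $x_j$ of $X$.

### 4.1. Eigenvalues and singular values

The joint law of these two spectra was studied in [KK, AK]. We derive the positive form of it that we need. The symbol $\Delta$ denotes the Vandermonde determinant.

**Lemma 4.1.** *Let $F(x,z)\ge0$ be symmetric in $x$ and in $z$. Then*
$$\int F\,dY=\frac{(4\pi N)^{N^2}}{\big(\prod_{j\le N}j!\big)^2}\int_{(0,\infty)^N}\Delta(x)\,\Delta(\log x)\;\mathbb E\big[|\Delta(z)|^2F(x,z)\big]\,dx.$$
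*Inside the expectation, $(\log|z_j|^2)_j$ is the diagonal of $U\operatorname{diag}(\log x)U^*$ for a Haar unitary $U$. The arguments of the $z_j$ are uniform and independent of each other and of $U$.*

*Proof.* The Schur decomposition replaces standard Lebesgue measure by
$$\frac{\pi^{N(N-1)/2}}{\prod_{j\le N}j!}\,|\Delta(z)|^2\,dR$$
on upper triangular matrices $R$ with diagonal $z$. Let $R_k$ be the upper left $k\times k$ corner, and let $x^{(k)}$ be the spectrum of $R_kR_k^*$. Then $R_{k+1}R_{k+1}^*=(R_kR_k^*\oplus0)+vv^*$, where $v$ is the new column and $v_{k+1}=z_{k+1}$.

Diagonalize $R_kR_k^*$ and put $y=(x^{(k)},0)$. The characteristic polynomial gives
$$|v_j|^2=-\frac{\prod_i(y_j-x^{(k+1)}_i)}{\prod_{i\ne j}(y_j-y_i)}.$$
This is a bijection between positive weights and spectra that interlace $y$ from above. By Cauchy's determinant its Jacobian is $|\Delta(x^{(k+1)})/\Delta(y)|$.

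The Jacobians telescope. Thus $dR$ is carried to
$$\pi^{N(N+1)/2}\,|\Delta(x)|\,dx\prod_{k<N}d\log x^{(k)}$$
on interlacing arrays, with independent uniform arguments for the $z_j$. Moreover $\sum_i\log x^{(k)}_i=\sum_{j\le k}\log|z_j|^2$.

The arrays with top row $\log x$ have total volume $|\Delta(\log x)|/\prod_{j<N}j!$. Their uniform law is that of the spectra of the corners of $U\operatorname{diag}(\log x)U^*$ [Bary]. Dividing by $N!$ removes the ordering of $x$. ∎

Write $\Sigma(\mu)=\iint\log|x-y|\,d\mu\,d\mu$. We use two known facts.

**(F1)** [BAG; AGZ, Sec. 2.6.] Let $\mu$ be a probability measure on a compact interval $J$. There are sets $\mathcal B_N\subset J^N$, whose empirical measures tend uniformly to $\mu$, with $\liminf N^{-2}\log\int_{\mathcal B_N}\Delta(x)^2dx\ge\Sigma(\mu)$.

**(F2)** [BGH, Thm. 1.1.] Let $B_N$ be uniformly bounded Hermitian matrices whose spectral measures tend to $\lambda$. The empirical measure of the diagonal of $UB_NU^*$ satisfies a large deviation principle at speed $N^2$ with rate
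$$\mathcal I_\lambda(\kappa)=\sup_\xi\Big\{\int_0^1q_\xi\,q_\kappa-I(\xi,\lambda)\Big\}.$$
Here $q$ denotes the quantile function, and $\xi$ runs over probability measures with finite first moment. The function $I(\xi,\lambda)$ is the limit of $N^{-2}\log\int e^{N\operatorname{Tr}(\Xi_NUB_NU^*)}dU$ as the spectral measure of $\Xi_N$ tends to $\xi$ in Wasserstein distance [GZ, BGH].

Let $\mu$ and $\nu$ be compactly supported probability measures on $(0,\infty)$ and $\mathbb C\setminus\{0\}$. Let $\lambda$ and $\kappa$ be their images under $\log x$ and $\log|z|^2$. Define
$$\chi(\mu,\nu)=\Sigma(\nu)+\tfrac12\Sigma(\mu)+\tfrac12\Sigma(\lambda)-\mathcal I_\lambda(\kappa).$$

**Lemma 4.2.** *Let $J\subset(0,\infty)$ be a compact interval. Suppose that $\mu$ lives on $J$ and $\nu$ on $\{|z|^2\in J\}$. Let $\mathrm{Vol}_N(r)$ be the $dY$-measure of the matrices with $x\in J^N$ whose two empirical measures are within Wasserstein distance $r$ of $\mu$ and $\nu$. As $r\to0$, both the lower and the upper limit in $N$ of $N^{-2}\log\mathrm{Vol}_N(r)$ tend to $\frac32+\log4\pi+\chi(\mu,\nu)$.*

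*Proof.* By Stirling's formula, the prefactor in Lemma 4.1 contributes $\frac32+\log4\pi$. Fact (F2) holds for every sequence $B_N$. Choosing extremal sequences shows that its bounds are uniform as the empirical measure of $x$ tends to $\mu$.

For the upper bound, replace $\log$ by $\max(\log,-L)$ in the three Vandermonde factors. The resulting energies are continuous. Apply (F2) to the moduli, and let $N\to\infty$, $r\to0$ and $L\to\infty$ in that order.

For the lower bound, assume $\chi>-\infty$ and restrict $x$ to $\mathcal B_N$. The kernel $(\log x-\log y)/(x-y)$ is positive and continuous on $J^2$. So the $x$-integral contributes $\frac12\Sigma(\mu)+\frac12\Sigma(\lambda)$. At a cost of at most $\mathcal I_\lambda(\kappa)$, we may require the moduli to approximate the radial law of $\nu$ as closely as we wish.

Given such moduli, choose points $\zeta_j$ with $|\zeta_j|=|z_j|$ whose empirical measure is close to $\nu$. To do so, discretize $\nu$ and match moduli in increasing order. Restrict each $\arg z_j$ to within $\theta$ of $\arg\zeta_j$. This has probability $e^{-O(N)}$.

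By Jensen's inequality, the conditional mean of $|\Delta(z)|^2$ is at least $\exp\sum_{i\ne j}k_\theta(\zeta_i,\zeta_j)$, where $k_\theta$ is the logarithmic kernel averaged over the two angles. This kernel is continuous on the compact annulus. Its energy $\iint k_\theta\,d\nu\,d\nu$ is $\Sigma$ of an average of rotations of $\nu$, which is at least $\Sigma(\nu)$ by concavity. Taking $\theta\ll r$ completes the proof. ∎

### 4.2. Main claim

**Theorem 4.3.** *In each of the signatures $(2,0)$, $(1,1)$, $(0,2)$ and for every $g\in\mathbb R$, the following limit exists and is finite:*
$$\lim_{N\to\infty}\frac{\log Z_g}{N^2}=\frac32+\log4\pi+\sup_{\mu,\nu}\big\{\chi(\mu,\nu)-\mathcal S_g(\mu,\nu)\big\}.$$
*Here $s=\int x\,d\mu$, $M=\int z\,d\nu$, $W=\int z^2d\nu$, and*
$$\mathcal S_g(\mu,\nu)=\tfrac12\int x^2d\mu+gs+s^2-\big(\tfrac g2+2s\big)|M|^2+\tfrac34|M|^4+\tfrac12\mathsf X(W-M^2).$$
*The supremum is over compactly supported probability measures on $(0,\infty)$ and $\mathbb C\setminus\{0\}$ with $M\in\mathcal L$. For all but countably many $g$, both $\tau(D^2)$ and $\tau(D^4)$ converge in probability to constants.*

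*Proof.* The lower bound follows from Lemmas 4.2 and 3.3.

For the upper bound, Lemma 3.3 lets us integrate over $\|Y\|_4\le T$ and $\operatorname{dist}(M,\mathcal L)\le\epsilon$. In polar coordinates $Y=X^{1/2}U$, the measure $dY$ is a constant times $dX\,dU$. Apply the injective map
$$Y\mapsto\hat Y=\psi(X)^{1/2}U,\qquad\psi(x)=\epsilon+\frac x{1+\epsilon x}.$$
Its Jacobian is $\det(1+\epsilon X)^{-2N}\ge e^{-2\epsilon T^2N^2}$. Moreover
$$\|\hat Y-Y\|_2^2\le\tau|\psi(X)-X|\le\epsilon(1+T^4),\qquad\tau(\psi(X)^2)\le\tau(X^2)+O(\epsilon).$$
Hence $\mathcal S(\hat Y)\le\mathcal S(Y)+O(\sqrt\epsilon)$, with constants depending only on $T$ and $g$.

At a cost $O(\sqrt\epsilon)$ we may therefore assume that $x_j\in[\epsilon,\epsilon+1/\epsilon]$, that $s,|M|^2,|W|\le T^2+1$, and that $\operatorname{dist}(M,\mathcal L)\le C\sqrt\epsilon$. The corresponding pairs $(\mu,\nu)$ form a compact set. By Lemma 4.2 and a finite cover, the upper limit is bounded by the claimed expression with the supremum taken over this set, plus $O(\sqrt\epsilon)$.

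It remains to restore the exact constraint $M\in\mathcal L$. If $|M|\le\epsilon^{1/4}$, symmetrize $\nu$ under $z\mapsto-z$. Otherwise, for small $\epsilon$, only $\mathcal L=\mathbb R$ needs attention, and a rotation of $\nu$ by $O(\epsilon^{1/4})$ makes $M$ real. Neither operation decreases $\chi$, and each changes $\mathcal S_g$ by $O(\epsilon^{1/4})$. Now let $\epsilon\to0$.

The limit is bounded above by the Gaussian estimate in Lemma 3.3. It is bounded below by restricting the integral to typical Ginibre matrices. Being convex in $g$, it is differentiable outside a countable set. By scaling, at such $g$ the free energy is differentiable in both the quadratic and the quartic coupling. The exponential Chebyshev inequality then gives the last assertion. ∎

## 5. Geometries of dimension four and higher

From now on $n\ge2$. We show that the state $\omega=0$ is locally stable for all $g$ above an explicit value $g_*$. We then construct a state that is strictly better at $g_*$. So $\omega=0$ is abandoned while it is still locally stable, which forces a jump.

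### 5.1. The reference ensemble

Let $Z^0_g=\int_{M_{\mathcal N}}e^{-\mathcal N^2\mathcal S_0}dY$, and let $\mathbb P^0_g$ be the associated probability measure. Under it, $Y=U_1BU_2$ with independent Haar unitaries $U_1,U_2$ and the diagonal matrix $B$ of ordered singular values.

The eigenvalues of $X$ form an ordinary log-gas. So $\mathcal N^{-2}\log Z_g^0$ tends to a constant minus the minimum of the strictly convex functional
$$\mathcal E_g(\mu)=\tfrac12\int x^2d\mu+gs+s^2-\Sigma(\mu),\qquad s=\int x\,d\mu .$$
For $0<R<1$ put $u=R^2$ and
$$\mu_R(dx)=\frac1{2\pi}\Big(x+\frac1R-R\Big)\sqrt{\frac{4R-x}x}\;\mathbf 1_{(0,4R)}(x)\,dx .$$
This is the equilibrium measure on $[0,\infty)$ for the potential $x^2/2+(1/R-3R)x$. It is the image of the quartic one-cut law [BIPZ] under squaring. Its mean and variance are
$$s=R(1+u),\qquad v=u+u^2-u^3 .$$
It minimizes $\mathcal E_g$ when $g+2s=1/R-3R$, that is, when
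$$g=g(R):=1/R-5R-2R^3 .$$
The function $g(R)$ decreases from $+\infty$ to $-6$. Parametrizing the family by $s$, we get
$$\frac d{ds}\mathcal E_g(\mu_R)=g-g(R),\qquad\frac{d^2}{ds^2}\mathcal E_g(\mu_R)=2+\frac1u . \tag{5.1}$$
Direct substitution gives
$$\frac1s-\frac{g(R)}2-2s=\frac{1-u^2-2u^3}{2s},\qquad1-v=(1-u)^2(1+u),\qquad s^2-v=u^2+2u^3. \tag{5.2}$$

Let $u_*$ be the positive root of $2u^3+u^2=1$. Then $0.657<u_*<2/3$. Define
$$g_*=g(\sqrt{u_*})=-3.886\ldots$$
For $g\ge g_*$ we have $u\le u_*$, and therefore
$$s^2=u(1+u)^2<50/27<2 . \tag{5.3}$$

Under $\mathbb P^0_g$, the matrix $X$ has density proportional to $e^{-\mathcal N^2\mathcal S_0}$ on the convex cone $X\geq0$, and $\mathcal S_0-\frac12\|X\|_2^2$ is convex. Gaussian concentration therefore holds for $X$. Together with unitary invariance and a net argument, it shows that $\|X\|\le C$ with probability tending to one.

Let $B_0^2$ be the diagonal matrix of quantiles of $\mu_R$, where $g=g(R)$. The function $\|B^2-B_0^2\|_2$ is $1$-Lipschitz in $X$, tends to zero in probability, and dominates $\|B-B_0\|_4^2$. Concentration gives, for $\epsilon>0$ and $0\le t\le1$,
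$$\mathbb P^0_g(\|B-B_0\|_4>\epsilon)\le e^{-\mathcal N^2(\epsilon^4/2-o(1))},\qquad\mathbb E^0_g\,e^{t\mathcal N^2\tau(X)}\le e^{Ct\mathcal N^2}. \tag{5.4}$$

### 5.2. Response of the order parameter

Let $\mathbb E_B$ be the Haar expectation for fixed $B$. Let $\mathbb E_{B,\zeta}$ be its normalized tilt by $e^{2\mathcal N^2\langle\zeta,\omega\rangle}$, and put
$$\Lambda_B(\zeta)=\mathcal N^{-2}\log\mathbb E_B\,e^{2\mathcal N^2\langle\zeta,\omega\rangle}.$$

A real function $F$ on $U(\mathcal N)^2$ that is $L$-Lipschitz for $\|\cdot\|_2$ satisfies $\mathbb Ee^{\mathcal N^2(F-\mathbb EF)}\le e^{C\mathcal N^2L^2}$ [Mec, Ch. 5]. The function $\omega$ is centred, and by Hölder's inequality its Lipschitz constant is at most $C(1+\|B\|_4^2)$. For bounded $\|B\|_4$ we thus have $0\le\Lambda_B(\zeta)\le C|\zeta|^2$.

By Cauchy–Schwarz, an event of Haar probability $\pi_0$ has tilted probability at most $\pi_0^{1/2}e^{C\mathcal N^2|\zeta|^2}$. Hence every $F$ with bounded Lipschitz constant satisfies
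$$F=\mathbb E_BF+O(|\zeta|)+o(1)\quad\text{with tilted probability }1-o(1). \tag{5.5}$$

We also use the Schwinger–Dyson identity of the unitary group, as in [CGM]. For $\zeta=(h,\beta_1\oplus\beta_2,t)$, the differential of $2\langle\zeta,\omega\rangle$ is $2\operatorname{Re}\tau(G^*dY)$, where
$$G=h+\beta_1Y+Y\beta_2+n\sum t_{ab,cd}\,E_{ad}Y^*E_{cb}$$
and the $E_{ab}$ are the matrix units of $M_n$. Let $\partial$ be the derivation that kills $M_n$ and satisfies $\partial Y=1\otimes Y$ and $\partial Y^*=-Y^*\otimes1$. For a word $P$, left invariance of $dU_1$ gives
$$\mathbb E_{B,\zeta}\big[(\tau\otimes\tau)(\partial P)-\tau\big(P(GY^*-YG^*)\big)\big]=0. \tag{5.6}$$

If $\|B\|$ is bounded, the bracket also tends to zero in probability. To see this, insert its complex conjugate before integrating by parts. The extra term is $O(\mathcal N^{-2})$, and so is the mean square of the bracket.

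**Lemma 5.1.** *Let $s,v,B_0$ belong to $\mu_R$, and put $Q(M,A,W)=(sM,vA,s^2W)$. Uniformly for $\|B-B_0\|_4\le\epsilon\le1$ and $|\zeta|\le\epsilon$,*
$$\Lambda_B(\zeta)=\langle\zeta,Q\zeta\rangle+O(\epsilon|\zeta|^2)+o(1).$$

*Proof.* Apply (5.6) to words $P$ of degree at most two. The second term consists of traces of degree at most four, with coefficients $O(|\zeta|)$. By Hölder's inequality, replacing $B$ by $B_0$ in these traces costs $O(\epsilon)$. By (5.5), replacing them further by their Haar means costs $O(|\zeta|)+o(1)$.

A Haar mean vanishes unless the word contains equally many $Y$ and $Y^*$. The remaining ones are given by asymptotic freeness [AGZ, Sec. 5.4]. The following identities therefore hold in tilted expectation, up to $O(\epsilon|\zeta|)+o(1)$.

* For $P=Yb$ with $b\in M_n$, we get $\tau(Mb)=\tau(YbhY^*)=s\,\tau(hb)$.
* For $P=Xb$ with $\tau(b)=0$, we get $\tau(A_1b)=\tau(Xb\beta_1X)-\tau(XbX\beta_1)=v\,\tau(\beta_1b)$. Exchanging $Y$ and $Y^*$ gives the same for $A_2$.
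* For $P=nYE_{jk}YE_{li}$, the first term of (5.6) is $W_{ij,kl}+O(\|M\|^2)$. By (5.5), $\|M\|^2=O(|\zeta|^2)+o(1)$. The second term is
$$n^2\sum t_{ab,cd}\,\tau(YE_{jk}YE_{li}E_{ad}Y^*E_{cb}Y^*)=n^2s^2\sum t_{ab,cd}\,\tau(E_{li}E_{ad})\,\tau(E_{jk}E_{cb})=s^2t_{ij,kl}.$$

Thus $\frac12\nabla\Lambda_B(\zeta)=\mathbb E_{B,\zeta}\,\omega=Q\zeta+O(\epsilon|\zeta|)+o(1)$. Integrate from $0$ to $\zeta$. ∎

### 5.3. A gap around $\omega=0$

Write $\ell_g(E)=\mathcal N^{-2}\log\big(Z_g(E)/Z^0_g\big)$.

**Proposition 5.2.** *Let $J\subset(g_*,\infty)$ be compact. There is $\delta>0$ such that, for every $0<\rho\le\delta$,*
$$\limsup_N\,\sup_{g\in J}\ell_g(\rho\le|\omega|\le\delta)<0,\qquad\lim_N\,\sup_{g\in J}\big|\ell_g(|\omega|\le\rho)\big|=0 .$$
*The second limit is unchanged if one also imposes $\|Y\|\le C$, for a suitable $C$.*

*Proof.* Fix $g\in J$, with associated $s,v,B_0$. Put $H(M,A,W)=\big((\frac g2+2s)M,\,A,\,W/n\big)$. By (5.2), (5.3) and $n\ge2$, the operator $Q^{-1}-H$ is positive definite.

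Suppose first that $\|B-B_0\|_4\le\epsilon$ and $|\omega|\le2\delta\ll\epsilon$. Proposition 3.2 and (3.2) give
$$\Psi\ge-\langle\omega,H\omega\rangle-C\epsilon|\omega|^2 .$$
For $|\omega_0|\le2\delta$, apply the exponential Chebyshev inequality and Lemma 5.1 with $\zeta=Q^{-1}\omega_0$. The Haar probability of $|\omega-\omega_0|\le r$ is at most
$$\exp\Big(-\mathcal N^2\big[\langle\omega_0,Q^{-1}\omega_0\rangle-C\epsilon|\omega_0|^2-Cr-o(1)\big]\Big).$$
Fix $\epsilon$ small, cover by finitely many balls, and let $r\to0$ after $N\to\infty$. For every $\rho'\ge0$ we obtain
$$\mathbb E_B\big[e^{-\mathcal N^2\Psi};\ \rho'\le|\omega|\le2\delta\big]\le e^{-\mathcal N^2(c\rho'^2-o(1))}.$$

For the other $B$, use $-\Psi\le C\delta^2(1+\tau(X))$ on $|\omega|\le2\delta$. By Cauchy–Schwarz and (5.4), their contribution to $\mathbb E^0_g[e^{-\mathcal N^2\Psi};|\omega|\le2\delta]$ is at most $e^{\mathcal N^2(C\delta^2-\epsilon^4/4+o(1))}$. This is exponentially small once $\delta$ is small enough. Lemma 3.3, with $\rho'=\rho/2$ and with $\rho'=0$, now gives both upper bounds.

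Under $\mathbb P_g^0$ we have $\|Y\|\le C$ with probability tending to one, and $\omega\to0$ in probability. So $\Psi\to0$ and $\operatorname{dist}(M,\mathcal L)\to0$, and Lemma 3.3 gives the lower bound.

The constants $\epsilon,\delta,c$ can be chosen uniformly on $J$. On $\|Y\|_4\le T$ the functions $\ell_g$ are Lipschitz in $g$, uniformly in $N$. Hence the limits are uniform too. ∎

**Proposition 5.3.** *If $g\in J$ is positive, then $\limsup_N\ell_g(|\omega|\ge\delta)<0$.*

*Proof.* The function $\tau(D^4)$ is convex, and $\tau(D^2)\ge\|Y\|_2^2$. So $\mathcal S-\frac g2\|Y\|_2^2$ is convex on $\mathcal Y$.

Inside the ball $\|Y\|_4\le T$, let $E_0=\{|\omega|\le\delta/2\}$ and $E_1=\{|\omega|\ge\delta\}$. On this ball $\omega$ is Lipschitz for $\|\cdot\|_2$. So the two sets are a distance at least $c$ apart, and $(1-t)E_0+tE_1\subset\{|\omega|\le\delta\}$ for some fixed small $t>0$. The Prékopa–Leindler inequality gives
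$$\ell_g(|\omega|\le\delta)\ge(1-t)\,\ell_g(E_0)+t\,\ell_g(E_1)+\tfrac g2t(1-t)c^2 .$$
By Proposition 5.2, the left side and $\ell_g(E_0)$ tend to zero. Hence $\limsup\ell_g(E_1)<0$. Lemma 3.3 handles the complement of the ball. ∎

### 5.4. A better state at $g_*$

**Proposition 5.4.** *In every signature of even dimension $d\ge4$, $\ \liminf_N\ell_{g_*}(\|Y\|\le3)>0$.*

*Proof.* Some $\Gamma^I$ is Hermitian: take a Hermitian gamma matrix if $p\ge1$, and $\gamma^1\gamma^2\gamma^3$ if $p=0$. Choose the bases of $V^\pm$ so that its upper right block is $1$. Then $1\in\mathcal L$, and $\alpha_1\alpha_2=1$ in (3.1).

Take $\|B\|\le2$, with the spectral measure of $B^2$ tending to $\mu_R$. The parameter $R$, and with it $s$ and $v$, will be chosen near its critical value. Tilt by $\zeta=(h1,0,0)$ with $h>0$ small, so that $G=h$. This is the external-field integral of Brézin and Gross [BrG]. We derive the terms of its weak-field expansion that we need. All relations below hold up to errors that tend to zero in tilted probability.

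*Step 1: moments.* Put $m=\tau(Y)$. By (5.5), the trace of a word with unequal numbers of $Y$ and $Y^*$ is $O(h)$. Taking $P=1$ in (5.6) gives $\operatorname{Im}m=0$. Taking $P=Y,\ XY,\ Y^3,\ Y^2$ gives
$$\begin{aligned}m&=h\big(s-\tau(Y^2)\big),\\ \tau(XY)&=h\big(\tau(X^2)-\tau(XY^2)\big)=h(v+s^2)+O(h^2),\\ \tau(Y^3)&=-2m\,\tau(Y^2)+h\big(\tau(Y^3Y^*)-\tau(Y^4)\big)=O(h^2),\\ \tau(Y^2)+m^2&=h\big(\tau(XY)-\tau(Y^3)\big).\end{aligned}$$
It follows that
$$\tau(Y^2)=vh^2+O(h^3),\qquad m=sh-vh^3+O(h^4).$$
Integrating $2m$ in $h$ gives $\Lambda_B(\zeta)=sh^2-\frac v2h^4+O(h^5)$. The cost of undoing the tilt is therefore
$$2hm-\Lambda_B(\zeta)=\frac{m^2}s+\frac v2h^4+O(h^5). \tag{5.7}$$

*Step 2: energy.* The tilted law is invariant under conjugation by $U(\mathcal N)$, so $Y$ is asymptotically free from $M_n$. Hence
$$M=m1\in\mathcal L,\qquad A=0,\qquad w_{ij,kl}=\frac{w_0}n\,\delta_{jk}\delta_{il},$$
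where $w_0=\tau(Y^2)-m^2=(v-s^2)h^2+O(h^3)$. Since $\alpha_1\alpha_2=1$, the tensor $w'$ has the same form, with $w_0$ or $\overline{w_0}$. Only the terms with $i=j=k=l$ survive in (3.2), so $|\mathsf X(w)|\le|w_0|^2/n^2$. Thus
$$\Psi\le-\big(\tfrac{g_*}2+2s\big)m^2+\tfrac34m^4+\frac{(s^2-v)^2}{2n^2}h^4+O(h^5). \tag{5.8}$$

*Step 3: singular values.* Integrate $B$ over the sets of (F1) and apply Lemma 3.3. By (5.7) and (5.8), $-\liminf\ell_{g_*}(\|Y\|\le3)$ is at most
$$\mathcal E_{g_*}(\mu_R)-\min\mathcal E_{g_*}+\Big(\frac1s-\frac{g_*}2-2s\Big)m^2+\Big(\frac v2+\frac34s^4+\frac{(s^2-v)^2}{2n^2}\Big)h^4+O(h^5).$$

Let $s_*,v_*$ be the values at $u_*$, and put $y=s_*^{-2}$. By (5.2), $v_*=s_*^2-1$, and the coefficient of $m^2$ vanishes at $s_*$. Choose $R$ so that $s=s_*+\frac34s_*^2h^2$. By (5.1), the bound becomes $\eta\,s_*^4h^4+O(h^5)$, where
$$\begin{aligned}\eta&=\frac9{32}\Big(2+\frac1{u_*}\Big)-\frac34(2+y)+\frac{y-y^2}2+\frac34+\frac{y^2}{2n^2}\\&=\frac9{32u_*}-\frac3{16}-\frac y4-\frac{y^2}2\Big(1-\frac1{n^2}\Big).\end{aligned}$$
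We have $u_*>0.657$ and $n\ge2$, and $y>0.54$ by (5.3). So
$$\eta<0.4281-0.1875-0.135-0.1093<0 .$$
Any sufficiently small fixed $h$ proves the claim. ∎

### 5.5. Main claim

**Theorem 5.5.** *Let $p+q\ge4$ be even. There is $g_-\in(g_*,0)$ with the following property. For every $g_+>0$ there is $\delta>0$ such that, for every $0<\rho<\delta$, some $c>0$ and all large $N$,*
$$\mathbb P_{g_+}(|\omega|\ge\rho)\le e^{-cN^2},\qquad\mathbb P_{g_-}(|\omega|\le\delta)\le e^{-cN^2},$$
$$\sup_{g_-\le g\le g_+}\mathbb P_g(\rho\le|\omega|\le\delta)\le e^{-cN^2}.$$
*Consequently there are couplings $g_N\in(g_-,g_+)$ at which two phases coexist:*
$$\mathbb P_{g_N}(|\omega|>\delta)=\tfrac12,\qquad\mathbb P_{g_N}(|\omega|<\rho)\to\tfrac12\quad\text{for every }0<\rho<\delta .$$

*Proof.* The function $\ell_g(\|Y\|\le3)$ is Lipschitz in $g$, uniformly in $N$. So Proposition 5.4 remains true at some $g_->g_*$. Take $\delta$ from Proposition 5.2 with $J=[g_-,g_+]$.

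That proposition gives $Z_g\ge Z_g^0e^{-o(N^2)}$ on $J$, and hence the third estimate. Together with Proposition 5.3 it gives the first. At $g_-$, the set $\{|\omega|\le\delta\}$ has mass $Z^0_{g_-}e^{o(N^2)}$, while the total mass is at least $Z^0_{g_-}e^{cN^2}$. This gives the second estimate.

Finally, $\mathbb P_g(|\omega|>\delta)$ is continuous in $g$, so it equals $\frac12$ at some $g_N$. The third estimate locates the remaining mass. ∎

**Corollary 5.6.** *Fix $\rho$, and let $\phi$ be any real polynomial bounded below. For all sufficiently small $\varepsilon\ge0$, the three estimates also hold for the action $\operatorname{Tr}(f_g+\varepsilon\phi)(D)$. In particular, the order parameter jumps for spectral actions of every even degree at least four.*

*Proof.* After adding a constant we have $\phi\ge0$, so all upper bounds on unnormalized masses persist. All lower bounds were obtained on sets where $\|Y\|$, and hence $\|D\|$, is bounded. They lose at most a factor $e^{-C\varepsilon N^2}$. ∎

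*Remark.* The hypothesis $d\ge4$ cannot simply be dropped. In signature $(0,2)$ we have $M=A=0$ and $\Psi=\frac12|W|^2$, so $\omega\to0$ at every coupling.

## 6. Conclusions and outlook

The quartic spectral action of an even-dimensional fuzzy geometry is a complex one-matrix action plus a function of finitely many moments. In dimension two, this yields the free energy at every coupling. From dimension four on, it shows that the noncommutative distributions considered in [PS, Sec. 6] cannot have a limit in probability that depends continuously on $g$.

For $d=4$ we have $g_{\rm BG}=g$, so the jump occurs strictly above $-3.886\ldots$. This is consistent with the pseudo-critical value near $-3.70$ that [Gla] reports for signature $(1,3)$.

Three questions are not settled here.

* **Latent heat.** The transition is first order in the sense of coexistence and a jump of $\omega$. We have not proved that $\tau(D^2)$ itself jumps. The growth $\operatorname{Var}(\operatorname{Tr}D^2)\approx N^4$ measured in [Gla] suggests that it does.
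* **Convergence in general.** We do not prove that the free energy converges in the ordered phase for $d\ge4$, nor for non-convex $f$ of higher degree. Theorem 5.5 does not require it.
* **The order of the transitions in signatures $(2,0)$ and $(1,1)$.** The coefficient $\eta$ is positive for $n=1$, so the argument of Section 5 does not apply. Theorem 4.3 turns the question into a variational problem.
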